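# The exact TPP–FDP trade-off of SLOPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Klusowski, Rush and Su bounded the optimal trade-off between power and false discoveries for SLOPE between two curves, $q_\star\le q^\star$, and asked for the exact curve. We determine it. It equals $q_\star$, and it reduces to a minimization over a single signal amplitude with an explicit denoiser. It lies strictly below $q^\star$, and hence below the Lasso curve, at every power in $(0,1)$. We also strengthen the lower bound. It holds for the true support, for arbitrary signal and noise vectors, and simultaneously for all symmetric convex penalties, including data-dependent ones.

## 1. Setting and results

Let $y=X\beta+w$, where $X\in\mathbb R^{n\times p}$ has i.i.d. $N(0,1/n)$ entries, $n/p\to\delta\in(0,\infty)$, and $\|\beta\|_0/p\to\epsilon\in(0,1)$. SLOPE [1] minimizes
$$\tfrac12\|y-Xb\|^2+J_\lambda(b),\qquad J_\lambda(b)=\sum_i\lambda_i|b|_{(i)},$$
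where $\lambda_1\ge\dots\ge\lambda_p\ge0$ and $\lambda_1>0$. With the convention $0/0=0$, put
$$\mathrm{TPP}(b)=\frac{\#\{j:b_j\ne0,\ \beta_j\ne0\}}{\|\beta\|_0},\qquad \mathrm{FDP}(b)=\frac{\#\{j:b_j\ne0,\ \beta_j=0\}}{\|b\|_0}.$$

In the *i.i.d. model* of [3], the $\beta_j$ are i.i.d. copies of $\Pi$ with $\mathbb P(\Pi\neq0)=\epsilon$. The $w_i$ are i.i.d. with second moment $\sigma^2\in[0,\infty)$, and $\lambda$ is a sorted i.i.d. sample from a law $\Lambda$. The objects $X,\beta,w,\lambda$ are independent.

Throughout, $Z$ is standard normal with density $\phi$ and distribution function $\Phi$, and
$$P_\alpha(t)=\mathbb P(|t+Z|>\alpha),\qquad x_\alpha=2\Phi(-\alpha),\qquad Q(\alpha,u)=\frac{(1-\epsilon)x_\alpha}{(1-\epsilon)x_\alpha+\epsilon u},$$
$$e(a)=\mathbb E(Z-a)_+^2,\qquad S_\gamma(a)=2(1-\gamma)e(a)+\gamma(1+a^2).$$

### 1.1 Previous results

Su, Bogdan and Candès [2] found the Lasso trade-off. It is $Q(t^\star(u),u)$, where $t^\star(u)$ is the largest root $\alpha$ of
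$$S_{\gamma(\alpha)}(\alpha)=\delta,\qquad \gamma(\alpha)=\epsilon\,\frac{u-x_\alpha}{1-x_\alpha}. \tag{1}$$
If $\delta<1$ and $\epsilon$ exceeds the Donoho–Tanner sparsity $\epsilon^\star(\delta)$, this curve stops at the power
$$u_{\rm DT}=\epsilon^\star/\epsilon+(1-\epsilon^\star/\epsilon)x_{s^\star}<1.$$
Here $s^\star>0$ is the Donoho–Tanner threshold parameter, which satisfies $S_{\epsilon^\star}(s^\star)=\delta$. Otherwise $u_{\rm DT}=1$.

Bu, Klusowski, Rush and Su [3] proved $q_\star\le q_{\rm SLOPE}\le q^\star$ in the i.i.d. model. They fix $(\Pi,\Lambda)$ and count a coefficient as selected when it exceeds a cutoff, which is sent to $0$ after $p\to\infty$. Their lower bound $q_\star$ comes from a relaxed infinite-dimensional problem, recalled in Section 3. Their upper bound $q^\star$ is the Lasso curve for $u\le u_{\rm DT}$. For $u>u_{\rm DT}$ it is the Möbius curve
$$q^\star(u)=Q(\alpha,u),\qquad\text{where } x_\alpha=\frac{\epsilon u-\epsilon^\star}{\epsilon-\epsilon^\star}. \tag{2}$$
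They gave examples in which the bounds differ, suggested that the bounds coincide at small power, and posed the exact trade-off as their main open problem.

Bu, Klusowski, Rush and Wu [4] later characterized the trade-off for penalties with two levels, noting that only bounds are known for general SLOPE. For a fixed prior, Hu and Lu [5] described the best power at a given type I error through infinite-dimensional convex programs.

### 1.2 The curve

For $\alpha>0$, $\gamma\in[0,1]$ and $t\ge0$, let
$$f(z)=(1-\gamma)\phi(z)+\tfrac\gamma2\big(\phi(z-t)+\phi(z+t)\big),\qquad \bar F(z)=\int_z^\infty f .$$
Let $\hat H$ be the least concave majorant of $H=f\circ\bar F^{-1}$ on $[0,\bar F(\alpha)]$, where $H(0)=0$. Define
$$A^*(z)=\begin{cases}z,&0\le z\le\alpha,\\ \max\{\alpha,\ \hat H'(\bar F(z))\},&z>\alpha,\end{cases} \tag{3}$$
$$B_\alpha(\gamma,t)=1+2\int_0^\infty\big(A^{*2}f+2A^*f'\big).$$
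For $0<u<1$, put $R(\alpha,u)=0$ if $u\le x_\alpha$, and otherwise
$$R(\alpha,u)=\inf_{t\ge0:\ P_\alpha(t)\ge u}B_\alpha\Big(\epsilon\,\frac{u-x_\alpha}{P_\alpha(t)-x_\alpha},\ t\Big). \tag{4}$$
Finally, set
$$\alpha_*(u)=\sup\{\alpha>0:R(\alpha,u)\le\delta\},\qquad q(u)=Q(\alpha_*(u),u),$$
with $\alpha_*(1)=\lim_{u\uparrow1}\alpha_*(u)$ and $q(0)=0$.

### 1.3 New results

Call $b$ *admissible* if $b=0$, or if $Xb\ne y$ and $b$ minimizes $\frac12\|y-Xb\|^2+J(b)$ for some proper convex $J$ that is invariant under permutations and sign changes of the coordinates. Every SLOPE solution is admissible, because $Xb=y$ forces $0\in\partial J_\lambda(b)$ and hence $b=0$.

**Theorem 1 (exact trade-off).**

(a) Let $\beta$ and $w$ be arbitrary deterministic sequences with $\|\beta\|_0/p\to\epsilon$. For every $\zeta>0$, with probability tending to one,
$$\mathrm{FDP}(b)\ge q(\mathrm{TPP}(b))-\zeta\quad\text{for all admissible } b \text{ simultaneously.}$$

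(b) Let $0<u<1$ and $q(u)<q'<1-\epsilon$, and fix any noise law with $0\le\sigma^2<\infty$. There are a finitely supported $\Pi$ and a law $\Lambda$ such that, in the i.i.d. model, SLOPE satisfies $(\mathrm{TPP},\mathrm{FDP})\to(u,q')$ in probability.

By conditioning, (a) also covers the i.i.d. model. It uses no moment assumption and no cutoff on small coefficients. The penalty may depend on $X$, $y$ and even $\beta$.

**Theorem 2 (comparison with the earlier bounds).** For all $\delta>0$ and $\epsilon\in(0,1)$:

(a) $q=q_\star$ on $(0,1)$.

(b) $q(u)<q^\star(u)$ for every $u\in(0,1)$, although $q(u)/q^\star(u)\to1$ as $u\downarrow0$.

(c) Let $D(a)=\epsilon(1+a^2)+(2-3\epsilon)e(a)$. Then $\alpha_*(1)$ is the largest $a\ge0$ with $D(a)\le\delta$, or $0$ if there is no such $a$.

Thus the two bounds of [3] do not coincide at small power, and the limit in (b) explains why they appear to numerically. At high power the improvement can be large. For $(\delta,\epsilon)=(0.5,0.2)$ we have $\epsilon>\epsilon^\star\approx0.193$, so $q^\star(1)=0.8$. But $D(0.95)\approx0.4982<\delta$, so $q(1)\le Q(0.95,1)<0.58$.

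**Ideas and credit.** The two main new arguments are a Wronskian argument that excludes a second nonzero amplitude (Lemma 4), and a primal–dual Gaussian comparison applied to all penalties at once (Proposition 9).

The description of SLOPE by monotone 1-Lipschitz denoisers is from [5]. The passage from symmetric to separable penalties appears in [6]. Projecting a score function by a concave majorant is used in [7]. Miolane and Montanari [8] used strong convexity in Gordon's comparison problem to study the Lasso uniformly in its tuning parameter. The gain from clipping in Theorem 2 is the effect known from box-constrained basis pursuit [9].

## 2. The scalar problem

Let $\mathcal I$ be the set of odd, nondecreasing, 1-Lipschitz functions on $\mathbb R$. Let $\mathcal I_\alpha$ consist of those that vanish on $[-\alpha,\alpha]$. For $\eta\in\mathcal I$ we always write $A=\mathrm{id}-\eta$, which also lies in $\mathcal I$. By Stein's identity,
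$$r_\eta(t):=\mathbb E(\eta(t+Z)-t)^2=1+\mathbb E\big[(A^2-2A')(t+Z)\big]. \tag{5}$$

Write $[t]$ for the unit mass at $t$, and $\mathrm{clip}_K$ for the projection onto $[-K,K]$. Soft thresholding is $\mathrm{soft}_a=\mathrm{id}-\mathrm{clip}_a$. For probability measures $\mu,\rho$ on $[0,\infty)$, put
$$B_\alpha(\mu)=\inf_{\eta\in\mathcal I_\alpha}\int r_\eta\,d\mu,\qquad P_\alpha(\rho)=\int P_\alpha\,d\rho,\qquad \mu_\rho=(1-\epsilon)[0]+\epsilon\rho .$$
We call $\int r_\eta\,d\mu$ the *risk* and $P_\alpha(\rho)$ the *power*. In this section $\alpha>0$.

**Lemma 1 (the optimal denoiser).** Let $\pi$ be symmetric and independent of $Z$, with $|\pi|\sim\mu$. Let $f$ be the density of $Y=\pi+Z$. Define $A^*$ by (3) for this $f$, and extend it to an odd function.

Then $\eta^*=\mathrm{id}-A^*$ lies in $\mathcal I_\alpha$ and attains $B_\alpha(\mu)$. In fact, $A^*$ minimizes $\mathbb E(Z-A(Y))^2$ over the larger class $\mathcal A_\alpha$ of odd nondecreasing functions that equal the identity on $[-\alpha,\alpha]$. Moreover,
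$$\mathbb E\,{\eta^*}'(Y)\le B_\alpha(\mu). \tag{6}$$

*Proof.* Let $a_0(z)=-f'(z)/f(z)=\mathbb E[Z\mid Y=z]$. This function is odd and lies in $L^2(f)$, and $a_0'(z)=1-\mathrm{Var}(Z\mid Y=z)\le1$. Since $\eta(Y)-\pi=Z-A(Y)$, the risk equals
$$\mathbb E(Z-a_0(Y))^2+\mathbb E(A(Y)-a_0(Y))^2.$$
Minimizing over $\mathcal A_\alpha$ is therefore isotonic regression of $a_0$ in $L^2((\alpha,\infty),f)$, with lower bound $\alpha$.

We have $H'(\bar F(z))=a_0(z)$. By the standard description of isotonic regression [7, 10], the solution without the lower bound is $\hat a=\hat H'\circ\bar F$. The solution with the lower bound is $\max(\alpha,\hat a)=A^*$.

At an interior point where $\hat H=H$, the concave function $\hat H$ is differentiable with derivative $H'$. Elsewhere it is locally affine. So $\hat a$ is continuous, equals $a_0$ on the contact set, and is locally constant off that set. Every nonzero increment of $\hat a$ over an interval is thus an increment of $a_0$ over a subinterval, and $\hat a$ is 1-Lipschitz. Since $\hat H$ touches $H$ at the endpoint $\bar F(\alpha)$, we also have $\hat a(\alpha+)\le a_0(\alpha)\le\alpha$. Hence $A^*$ is continuous at $\alpha$, and $\eta^*\in\mathcal I_\alpha$.

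To prove (6), write $A^*$ for $A^*(Y)$. Multiplying $A^*$ by $1+c$ outside $[-\alpha,\alpha]$, with $c>0$, keeps it in $\mathcal A_\alpha$. Optimality gives $\mathbb E[(A^*-Z)A^*;\,|Y|>\alpha]\ge0$. On the complement,
$$\mathbb E[(A^*-Z)A^*;\,|Y|\le\alpha]=\mathbb E[(Y-a_0(Y))Y;\,|Y|\le\alpha]\ge0.$$
Therefore $\mathbb E(Z-A^*)^2\ge\mathbb E[Z(Z-A^*)]=\mathbb E\,{\eta^*}'(Y)$. ∎

By (5) and integration by parts, the quantity $B_\alpha(\gamma,t)$ of Section 1.2 equals $B_\alpha((1-\gamma)[0]+\gamma[t])$.

**Lemma 2.** For fixed $\alpha$, the map $\mu\mapsto B_\alpha(\mu)$ is uniformly continuous in total variation.

*Proof.* Soft thresholding gives $B_\alpha\le1+\alpha^2$, so (5) gives $\mathbb EA^*(Y)^2\le2+\alpha^2$. Replace $A^*$ by $\mathrm{clip}_K\circ A^*$ with $K\ge\alpha$. By (5), the risk under $\mu$ increases by at most $2\mathbb P(|A^*(Y)|>K)\le2(2+\alpha^2)/K^2$. The new risk function takes values in $[0,1+K^2]$. Thus
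$$B_\alpha(\mu')\le B_\alpha(\mu)+2(2+\alpha^2)/K^2+(1+K^2)\|\mu-\mu'\|_{\rm TV}$$
for every $K\ge\alpha$. ∎

**Lemma 3.** $B_\alpha(\gamma,t)$ is nondecreasing in $\alpha$. For $\gamma>0$ it is strictly increasing in $t$.

*Proof.* The classes $\mathcal I_\alpha$ shrink as $\alpha$ grows, which gives the first claim. For the second, let $0\le t<t'$, let $\eta$ be optimal for $(\gamma,t')$, and put $\tilde\eta=\mathrm{clip}_t\circ\eta$. Then $r_{\tilde\eta}(0)\le r_\eta(0)$, and
$$0\le t-\tilde\eta(t+z)\le(t-\eta(t+z))_+\le(t'-\eta(t'+z))_+ .$$
The last inequality holds because $\eta$ is 1-Lipschitz, and it is strict when $|t'+z|<\alpha$. Hence $r_{\tilde\eta}(t)<r_\eta(t')$. ∎

An extreme-point argument reduces $\rho$ to two atoms [3]. The next lemma shows that at most one of them needs to be nonzero.

**Lemma 4 (one amplitude suffices).** If $\rho_0$ has bounded support, there is a $\rho$ supported on a set $\{0,t\}$ with $P_\alpha(\rho)=P_\alpha(\rho_0)$ and $B_\alpha(\mu_\rho)\le B_\alpha(\mu_{\rho_0})$.

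*Proof.* Let $\rho_0$ be supported in $[0,T]$ and let $u=P_\alpha(\rho_0)$. We may assume $P_\alpha(0)<u<P_\alpha(T)$, since otherwise $\rho_0$ is a point mass.

*Step 1: optimality conditions.* Minimize $\int r_\eta\,d\mu_\rho$ jointly over $\eta\in\mathcal I_\alpha$ and over $\rho$ on $[0,T]$ with power $u$. Clipping $\eta$ at $T$ does not increase the risk, so a minimizer $(\eta,\rho)$ exists by compactness. Let $t_2=\max\operatorname{supp}\rho>0$. Clipping again, we may assume $|\eta|\le t_2$.

For this fixed $\eta$, the minimum of $\int r_\eta\,d\rho$ is a convex function of the prescribed power. Let $\nu$ be a subgradient of it at the interior point $u$. Then every point of $\operatorname{supp}\rho$ minimizes $r_\eta-\nu P_\alpha$ on $[0,T]$.

We have $r_\eta'(t)=2\mathbb E[(t-\eta(t+Z))A'(t+Z)]$. Since $\eta$ is odd, this gives
$$r_\eta'(t)=4e^{-t^2/2}\int_0^\infty\big(t\cosh tz-\eta(z)\sinh tz\big)A'(z)\phi(z)\,dz. \tag{7}$$
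Also $P_\alpha'(t)=2e^{-t^2/2}\phi(\alpha)\sinh t\alpha$. Define the linear functional
$$\mathcal L[W]=\int_0^\infty(W'-\eta W)A'\phi\,dz-\tfrac\nu2\phi(\alpha)W(\alpha).$$
Then
$$k(t):=\tfrac14e^{t^2/2}(r_\eta-\nu P_\alpha)'(t)=\mathcal L[\sinh tz],\qquad k'(t)=\mathcal L[z\cosh tz].$$
Suppose that $\operatorname{supp}\rho$ contains a point $t_1\in(0,t_2)$. Minimality at $t_1$ and $t_2$ gives
$$k(t_1)=0,\qquad k'(t_1)\ge0,\qquad k(t_2)\le0. \tag{8}$$

*Step 2: a test function.* The functions $\sinh t_2z/\sinh t_1z$ and $z\coth t_1z$ have positive derivatives for $z>0$. Hence there are $c_1\in\mathbb R$ and $c_2>0$ such that
$$W(z)=\sinh t_2z-c_1\sinh t_1z-c_2z\cosh t_1z$$
satisfies $W(\alpha)=W'(\alpha)=0$. By (8), $\mathcal L[W]\le0$.

Let $V=W''-t_2^2W$. Then
$$V(z)/\sinh t_1z=\text{const}+c_2(t_2^2-t_1^2)\,z\coth t_1z$$
is strictly increasing on $(0,\infty)$. The Wronskian $\Omega=W'\sinh t_2z-t_2W\cosh t_2z$ satisfies
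$$\Omega'=V\sinh t_2z,\qquad \Omega(0)=\Omega(\alpha)=0.$$
So $V$ changes sign exactly once, from negative to positive, at a point of $(0,\alpha)$. It follows that $\Omega<0$ on $(0,\alpha)$ and $\Omega>0$ on $(\alpha,\infty)$.

Since $(W/\sinh t_2z)'=\Omega/\sinh^2t_2z$ and $W(\alpha)=0$, we get $W>0$ on $(0,\infty)\setminus\{\alpha\}$. For $z>\alpha$, the inequality $\Omega>0$ then gives
$$W'>t_2\coth(t_2z)\,W\ge\eta W.$$
On $(0,\alpha)$ we have $\eta=0$ and $A'=1$. As $A'\geq0$ and $W(0)=W(\alpha)=0$,
$$\mathcal L[W]\ge\int_0^\alpha W'\phi\,dz=\int_0^\alpha zW\phi\,dz>0.$$
This contradiction shows that $\operatorname{supp}\rho\subset\{0,t_2\}$. ∎

**Proposition 5.** For $0<u<1$,
$$R(\alpha,u)=\inf\{B_\alpha(\mu_\rho):P_\alpha(\rho)\ge u\}.$$
If $u\ge x_\alpha$, the constraint may be replaced by $P_\alpha(\rho)=u$. In particular, $R$ is nondecreasing in both arguments.

*Proof.* If $u\le x_\alpha$, take $\rho=[0]$. Suppose $u>x_\alpha$. Formula (4) is the infimum over measures on sets $\{0,t\}$ with power exactly $u$. So it suffices to show that $R(\alpha,u)\le B_\alpha(\mu_\rho)$ whenever $P_\alpha(\rho)\ge u$.

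Move the mass of $\rho$ on $(T,\infty)$ to $T$, and mix the result with $[T]$, giving $[T]$ a small weight. For large $T$ the new measure has power at least $u$, and it can be made arbitrarily close to $\rho$ in total variation. By Lemma 2, we may therefore assume that $\rho$ has bounded support. Apply Lemma 4, and then decrease $t$ until the power equals $u$. By Lemma 3, this does not increase $B_\alpha$. ∎

**Lemma 6.** Let $0<u<1$.

(a) Suppose that $\epsilon_k\to\epsilon$, $\liminf P_\alpha(\rho_k)\ge u$, and $\limsup B_\alpha((1-\epsilon_k)[0]+\epsilon_k\rho_k)\le\delta$. Then $\alpha\le\alpha_*(u)$.

(b) If $\alpha<\alpha_*(u)$, then $R(\alpha,u')<\delta$ for some $u'\in(u,1)$.

(c) The function $\alpha_*$ is finite, nonincreasing and continuous on $(0,1]$. The function $q$ is continuous on $[0,1]$, and $q<1-\epsilon$ on $(0,1)$.

*Proof.* (a) Fix $T$ with $P_\alpha(T)>u$. Mixing $\rho_k$ with a vanishing amount of $[T]$ makes its power at least $u$. Lemma 2 and Proposition 5 then give $R(\alpha,u)\le\delta$.

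(b) This is clear if $u<x_\alpha$. Otherwise, choose $\alpha'\in(\alpha,\alpha_*(u))$. Take a minimizing sequence $(\gamma_k,t_k)$ in (4) for $R(\alpha',u)\le\delta$, converging to some $(\gamma,t)\in[0,\epsilon]\times[0,\infty]$. With $P_{\alpha'}(\infty)=1$,
$$(1-\gamma/\epsilon)x_{\alpha'}+(\gamma/\epsilon)P_{\alpha'}(t)=u\in(x_{\alpha'},1).$$
Hence $\gamma,t>0$, and the left side strictly increases when $\alpha'$ is replaced by $\alpha$. Choose $T<T'<t$ such that
$$u':=(1-\gamma/\epsilon)x_\alpha+(\gamma/\epsilon)P_\alpha(T)>u.$$
Lemmas 2 and 3 give
$$R(\alpha,u')\le B_\alpha(\gamma,T)<B_\alpha(\gamma,T')=\lim_k B_\alpha(\gamma_k,T')\le\lim_k B_{\alpha'}(\gamma_k,t_k)\le\delta .$$

(c) Since $|A(z)|\ge\alpha$ for $|z|>\alpha$, identity (5) gives $R(\alpha,u)\ge\epsilon u\alpha^2-1$. So $\alpha_*$ is finite. Monotonicity follows from Proposition 5, left continuity from (a), and right continuity from (b).

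Let $t_0=\sqrt{\delta/\epsilon}$, and let $\alpha_0$ solve $P_{\alpha_0}(t_0)=u$. The choice $\eta=0$, $\rho=[t_0]$ shows that $\alpha_*(u)\ge\alpha_0$. Hence
$$x_{\alpha_*(u)}/u\le P_{\alpha_0}(0)/P_{\alpha_0}(t_0).$$
The right side is less than $1$, and it tends to $0$ as $u\downarrow0$. This proves the claims about $q$. ∎

## 3. Proof of Theorem 2

**(a)** In [3, Section 4], $q_\star(u)=Q(t_\star(u),u)$. Here $t_\star(u)$ is the supremum of those $\alpha$ for which
$$\inf\big\{\mathbb E(Z-A(\pi+Z))^2:\ A\in\mathcal A_\alpha,\ |\pi|\sim\mu_\rho,\ P_\alpha(\rho)=u\big\}\le\delta .$$
The constraint is feasible exactly when $x_\alpha\le u$. In that case the infimum equals $R(\alpha,u)$, by Lemma 1 and Proposition 5. Thus $t_\star=\alpha_*$.

**A clipping bound.** For $a\ge\alpha$, take $\eta=\mathrm{clip}_t\circ\mathrm{soft}_a$. Then $r_\eta(0)\le2e(a)$. As $t\to\infty$, dominated convergence gives
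$$r_\eta(t)\to\mathbb E(a-Z)_+^2=1+a^2-e(a).$$
By the monotonicity in Lemma 3,
$$B_\alpha(\gamma,t)\le S_\gamma(a)-\gamma e(a)\qquad\text{for all } t\ge0,\ a\ge\alpha. \tag{9}$$

**(b)** By Lemma 6(c), we may assume $q^\star(u)<1-\epsilon$. Then $q^\star(u)=Q(\alpha,u)$, where, for some $a\ge\alpha>0$ and $\gamma\in(0,\epsilon)$,
$$S_\gamma(a)=\delta,\qquad u=\gamma/\epsilon+(1-\gamma/\epsilon)x_\alpha .$$
Indeed, in case (1) take $a=\alpha=t^\star(u)$ and $\gamma=\gamma(\alpha)$. In case (2) take $a=s^\star$ and $\gamma=\epsilon^\star$.

The right side of (9) is now strictly less than $\delta$. Increase $\gamma$ slightly, then increase $\alpha$ and $a$ by a sufficiently small common amount, and take $t$ large. The power exceeds $u$ and the risk stays below $\delta$. So $\alpha_*(u)$ exceeds the original $\alpha$, and $q(u)<q^\star(u)$.

For the limit, let $\eta\in\mathcal I_\alpha$ and $t\ge0$. On the event $-\alpha-t\le Z\le\alpha$ we have $\eta(t+Z)\le\mathrm{soft}_\alpha(t+Z)\le t$. The complement of this event contributes at most $2e(\alpha)$ to $r_{\mathrm{soft}_\alpha}(t)$. Hence
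$$r_\eta(t)\ge r_{\mathrm{soft}_\alpha}(t)-2e(\alpha).$$
By (7) and integration by parts,
$$\frac{r_{\mathrm{soft}_\alpha}'(t)}{P_\alpha'(t)}=2+\frac2{\phi(\alpha)}\int_0^\alpha z\phi(z)\frac{\sinh tz}{\sinh t\alpha}\,dz,$$
which decreases in $t$. So, as in [2], $r_{\mathrm{soft}_\alpha}$ is a concave function of $P_\alpha$. It lies above the chord joining its values $2e(\alpha)$ at $t=0$ and $1+\alpha^2$ at $t=\infty$. For $x_\alpha\le u$ this yields
$$R(\alpha,u)\ge S_{\gamma(\alpha)}(\alpha)-2e(\alpha).$$
Letting $\alpha\uparrow\alpha_*=\alpha_*(u)$ gives $S_{\gamma(\alpha_*)}(\alpha_*)-2e(\alpha_*)\le\delta$.

Uniformly in $u$ and $\alpha\ge1$,
$$S_{\gamma(\alpha)}(\alpha)=\epsilon u(1+\alpha^2)+O(\alpha^2x_\alpha),\qquad e(\alpha)=O(\alpha^2x_\alpha).$$
As $u\downarrow0$, it follows from (1) that $t^\star=t^\star(u)\to\infty$ and $\epsilon u\,t^{\star2}\to\delta$. Comparing (1) with the inequality for $\alpha_*$ gives
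$$0\le\alpha_*^2-t^{\star2}=O(t^{\star4}x_{t^\star})\to0.$$
Thus $x_{\alpha_*}/x_{t^\star}\to1$, and $q(u)/q^\star(u)\to1$.

**(c)** Note that $D(a)=S_\epsilon(a)-\epsilon e(a)$. If $a>0$ and $D(a)\le\delta$, then (9) with $\gamma=\epsilon$ gives $\alpha_*(u)\ge a$ for all $u<1$.

Conversely, let $0<\alpha<\alpha_*(1)$. Letting $u\uparrow1$ in (4) produces $\gamma_k\to\epsilon$, $t_k\to\infty$ and $\eta_k\in\mathcal I_\alpha$ with risk at most $\delta+o(1)$. Put $a_k=A_k(t_k/2)$, which is at least $\alpha$ for large $k$. Since $A_k$ is nondecreasing, the risk is at least
$$(1-\gamma_k)\,\mathbb E\big[(|Z|-a_k)_+^2;\ |Z|\le t_k/2\big]+\gamma_k\,\mathbb E\big[(a_k-Z)_+^2;\ Z\ge-t_k/2\big].$$
So $(a_k)$ is bounded, and any limit point $a\ge\alpha$ satisfies $D(a)\le\delta$. ∎

## 4. The lower bound for all penalties at once

In this section $\beta$ and $w$ are deterministic. Let $N_0=\{j:\beta_j=0\}$ and let $N_1$ be its complement. Error terms $o(\cdot)$ are bounded by deterministic sequences, uniformly over all indices under discussion. "With high probability" means with probability tending to one.

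Let $G=\sqrt nX$, and let $g\in\mathbb R^p$ and $g'\in\mathbb R^n$ be independent standard Gaussian vectors. Put
$$L(v,h)=-v^\top Gh,\qquad \tilde L(v,h)=\|h\|\,g'\cdot v-\|v\|\,g\cdot h .$$

**Lemma 7 (Gordon's inequality [11, 12]).** Let $U\subset\mathbb R^n$ be compact. For any family of vectors $h_i\in\mathbb R^p$ and continuous functions $\psi_i$ on $U$,
$$\mathbb P\Big(\exists i:\max_{v\in U}\,[L(v,h_i)+\psi_i(v)]<0\Big)\le2\,\mathbb P\Big(\exists i:\max_{v\in U}\,[\tilde L(v,h_i)+\psi_i(v)]<0\Big).$$
By symmetry, the same comparison holds for events $\{\exists i:\min_{h\in U'}[L(v_i,h)+\psi_i(h)]>0\}$ with $U'\subset\mathbb R^p$ compact.

The cited inequality covers finite families. For an arbitrary family, the event on the left is a union of open sets, hence a countable subunion, and monotone convergence applies.

We call the expression obtained by replacing $L$ with $\tilde L$ the *auxiliary* expression. With high probability, uniformly over scalar multiples $\omega$ of $w$ and over all $h$,
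$$\big\|\sqrt n\,\omega+\|h\|g'\big\|=(1+o(1))\sqrt n\,\sqrt{\|\omega\|^2+\|h\|^2}. \tag{10}$$
This follows from $\|g'\|^2=n+o(n)$ and $|g'\cdot w|\le o(\sqrt n)\|w\|$. Also, with $K_0=2+\sqrt\delta$, we have $\|G\|_{\rm op}\le K_0\sqrt p$ with high probability.

### 4.1 A uniform law of large numbers

For a pair $\vartheta=(\tau,\eta)\in(0,\infty)\times\mathcal I$, write $\pi=\beta/\tau$ and $\omega=w/\tau$. Scalar functions act on vectors coordinatewise. Let $\Theta$ be the set of pairs with
$$\|\omega\|^2\le n,\qquad\|A(\pi)\|\le3K_0\sqrt p.$$
For $z\in\mathbb R^p$, define
$$h_\vartheta(z)=\eta(\pi+z)-\pi,\qquad s_\vartheta(z)=A(\pi+z),\qquad M_\vartheta(z)=\sum_j\int_0^{\pi_j+z_j}A .$$

**Lemma 8.** There are deterministic sets $\mathcal T\subset\mathbb R^p$ with $\mathbb P(g\in\mathcal T)\to1$ such that the following hold uniformly over $z\in\mathcal T$, $\vartheta\in\Theta$, $c\ge0$ and $N\in\{N_0,N_1\}$:

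1. $\|z\|^2=p+o(p)$;
2. $\#\{j\in N:|\pi_j+z_j|>c\}=\sum_{j\in N}P_c(\pi_j)+o(p)$;
3. $\|h_\vartheta(z)\|^2=\sum_jr_\eta(\pi_j)+o(p)$;
4. $M_\vartheta(z)=\mathbb EM_\vartheta(g)+o(p)$.

*Proof.* Order the coordinates so that $\beta_j$ is nondecreasing, and let $m=\lceil\log p\rceil$. Split $\{1,\dots,p\}$ into $m$ consecutive blocks of nearly equal size. Split $\mathbb R$ into $m$ intervals of equal Gaussian measure. This gives $m^2$ product cells.

Let $\mathcal T$ consist of those $z$ for which $|\|z\|^2-p|\le p^{2/3}$, $\sum_jz_j^4\le4p$, and the number of points $(j,z_j)$ in each cell is within $p^{2/3}$ of its Gaussian expectation. Chebyshev's inequality gives $\mathbb P(g\in\mathcal T)\to1$, and item 1 holds.

Call an array $F_j(x)$ *bimonotone* if it is monotone in $j$ and in $x$, each in a fixed direction. A superlevel set of such an array contains or misses every cell, except for at most one cell on each of $2m-1$ diagonals. Integrating over levels gives, uniformly over bimonotone arrays and $z\in\mathcal T$,
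$$\Big|\sum_j\big(F_j(z_j)-\mathbb EF_j(Z)\big)\Big|\le C\|F\|_\infty\big(p/m+m^2p^{2/3}\big)=\|F\|_\infty\,o(p). \tag{11}$$

Apply (11) to $\mathbf 1\{\pi_j+x>c\}$ and $\mathbf 1\{\pi_j+x<-c\}$. This gives item 2 with $N$ replaced by the full index set. The set $N_0$ is an interval, so $\mathbf 1\{j\in N_0,\ |x|>c\}$ is a signed sum of four bimonotone indicators. Item 2 follows for $N_0$, and by subtraction for $N_1$.

For items 3 and 4, fix $K$ and put
$$a_j=A(\pi_j),\qquad E_j(x)=2|x|(|a_j|+|x|)\,\mathbf 1\{|a_j|+|x|>K\}.$$
The array $h_j(x)=x-A(\pi_j+x)$ is bimonotone, and $|h_j(x)+a_j|\le|x|$. Hence $h_j(x)^2$ differs by at most $E_j(x)$ from
$$(a_j^2-K^2)_++\min(h_j(x)_+,K)^2+\min(h_j(x)_-,K)^2.$$
The first term does not depend on $x$. The other two are bounded and bimonotone.

Next let $x^K=\mathrm{clip}_K(x)$ and $U_j(v)=K+\mathrm{clip}_K(A(\pi_j+v))\ge0$. Then $\int_0^xA(\pi_j+v)\,dv$ differs by at most $E_j(x)$ from
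$$\int_0^{\max(x^K,0)}U_j-\int_{\min(x^K,0)}^0U_j-Kx^K .$$
Each of these three terms is bounded and bimonotone.

At most $(\|a\|+\|z\|)^2/K^2$ indices satisfy $|a_j|+|z_j|>K$. By Hölder's inequality,
$$\sum_jE_j(z_j)\le2\|z\|_4\,(\|a\|+\|z\|)^{3/2}K^{-1/2}.$$
This is at most $CpK^{-1/2}$ on $\mathcal T$, and so is its Gaussian expectation. By (11), the errors in items 3 and 4 are at most $K^2o(p)+CpK^{-1/2}$. Let $K\to\infty$ slowly. ∎

### 4.2 Uniform state evolution

For an admissible $b\ne0$, define
$$\hat r=y-Xb,\qquad \tau^2=\frac{\|b-\beta\|^2+\|w\|^2}n,\qquad \hat s=\frac{G^\top\hat r}{\|\hat r\|},\qquad \xi=\frac b\tau+\hat s . \tag{12}$$
Here $\tau>0$ because $\hat r\ne0$.

**Proposition 9.** With high probability, the following holds for every admissible $b\ne0$. There are $\alpha\ge0$ and $\eta\in\mathcal I_\alpha$ such that $\operatorname{supp}b=\{j:|\xi_j|>\alpha\}$ and
$$\frac1p\sum_jr_\eta(\beta_j/\tau)\le\delta+o(1). \tag{13}$$
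Moreover, for $N\in\{N_0,N_1\}$,
$$\sup_{c\ge0}\Big|\#\{j\in N:|\xi_j|>c\}-\sum_{j\in N}P_c(\beta_j/\tau)\Big|=o(p). \tag{14}$$

*Proof.* **Step 1: a separable penalty with the same solution.** The vector $\hat s$ is a positive multiple of a subgradient of $J$ at $b$. By symmetry of $J$, we have $\hat s\cdot(b'-b)\le0$ for every signed permutation $b'$ of $b$. Sign changes and signed transpositions give
$$\hat s_jb_j\ge0,\qquad(|\hat s_i|-|\hat s_j|)(|b_i|-|b_j|)\ge0 .$$
Interpolate the origin and the points $(|\xi_j|,|b_j|/\tau)$ linearly, continue by a constant, and extend to an odd function. By the displayed inequalities, this defines $\eta\in\mathcal I$ with
$$\eta(\xi)=b/\tau,\qquad A(\xi)=\hat s.$$
Let $[-\alpha,\alpha]$ be the zero set of $\eta$. The statement about the support follows.

Put $\vartheta=(\tau,\eta)$ and $\hat h=(b-\beta)/\tau$. Then $\|\hat h\|^2+\|\omega\|^2=n$ and $\xi-\pi=\hat h+\hat s$. Hence $\|A(\pi)\|\le2\|\hat s\|+\sqrt n$. So, for large $p$, we have $\vartheta\in\Theta$ whenever $\|G\|_{\rm op}\le K_0\sqrt p$.

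By Moreau's theory [13], every $\eta\in\mathcal I$ is the proximal map of a closed proper convex function $\psi$ whose Moreau envelope is $x\mapsto\int_0^xA$. For each $\vartheta\in\Theta$, let $\Psi_\vartheta(h)=\sum_j\psi(\pi_j+h_j)$, with convex conjugate $\Psi_\vartheta^*$. Strong convexity and Moreau's decomposition give, for all $z,h,s$,
$$\tfrac12\|h-z\|^2+\Psi_\vartheta(h)\ge M_\vartheta(z)+\tfrac12\|h-h_\vartheta(z)\|^2, \tag{15}$$
$$\tfrac12\|s-z\|^2+\Psi^*_\vartheta(s)\ge\tfrac12\|z\|^2-M_\vartheta(z)+\tfrac12\|s-s_\vartheta(z)\|^2. \tag{16}$$
For the pair built from $b$, we have $\hat s\in\partial\Psi_\vartheta(\hat h)$.

**Step 2: two comparisons.** Define the deterministic quantities
$$m_\vartheta=\tfrac12(n+\|\omega\|^2-p)+\mathbb EM_\vartheta(g),$$
$$d_1(\vartheta,h)=\inf_{z\in\mathcal T}\|h-h_\vartheta(z)\|,\qquad d_2(\vartheta,s)=\inf_{z\in\mathcal T}\|s-s_\vartheta(z)\|.$$

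For $\vartheta\in\Theta$ and $h\in\operatorname{dom}\Psi_\vartheta$ with $\|h\|^2+\|\omega\|^2=n$, let
$$\mathcal P(\vartheta,h)=\max_{\|v\|=1}\big[\sqrt n\,v\cdot\omega+L(v,h)\big]+\Psi_\vartheta(h).$$
Suppose that $g\in\mathcal T$ and (10) holds. Then the auxiliary expression equals
$$n-g\cdot h+\Psi_\vartheta(h)+o(p)=\tfrac12(n+\|\omega\|^2-p)+\tfrac12\|h-g\|^2+\Psi_\vartheta(h)+o(p).$$
By (15) and Lemma 8, this is at least $m_\vartheta+\frac12d_1(\vartheta,h)^2-o(p)$. Apply Lemma 7 with index $i=(\vartheta,h)$. With high probability, for all these indices,
$$\mathcal P(\vartheta,h)\ge m_\vartheta+\tfrac12d_1(\vartheta,h)^2-o(p). \tag{17}$$

For $\vartheta\in\Theta$, $\|v\|=1$, and $s\in\operatorname{dom}\Psi^*_\vartheta$ with $\|s\|\le K_0\sqrt p$, let
$$\mathcal D(\vartheta,v,s)=\min_{\|h\|\le(K_0+2)\sqrt p}\big[\sqrt n\,v\cdot\omega+L(v,h)+s\cdot h\big]-\Psi_\vartheta^*(s).$$
In the auxiliary expression take $h=g-s$. By (10) and the arithmetic–geometric mean inequality,
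$$v\cdot(\sqrt n\,\omega+\|h\|g')\le\tfrac12(n+\|\omega\|^2+\|h\|^2)+o(p).$$
So the auxiliary expression is at most
$$\tfrac12(n+\|\omega\|^2)-\tfrac12\|g-s\|^2-\Psi^*_\vartheta(s)+o(p).$$
Now use (16), Lemma 8, and the second form of Lemma 7 with index $(\vartheta,v,s)$. With high probability, for all these indices,
$$\mathcal D(\vartheta,v,s)\le m_\vartheta-\tfrac12d_2(\vartheta,s)^2+o(p). \tag{18}$$

**Step 3: no duality gap.** Return to $b$, and put $\hat v=\hat r/\|\hat r\|$. We have $\sqrt n\,\omega-G\hat h=\sqrt n\,\hat r/\tau$ and $G^\top\hat v=\hat s$. By Fenchel's equality,
$$\mathcal P(\vartheta,\hat h)=\sqrt n\,\hat v\cdot\omega-\hat s\cdot\hat h+\Psi_\vartheta(\hat h)=\sqrt n\,\hat v\cdot\omega-\Psi_\vartheta^*(\hat s)=\mathcal D(\vartheta,\hat v,\hat s).$$
Thus (17) and (18) force $d_1(\vartheta,\hat h)^2+d_2(\vartheta,\hat s)^2=o(p)$. So there are $z,z'\in\mathcal T$ with
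$$\|\eta(\xi)-\eta(\pi+z)\|=o(\sqrt p),\qquad\|A(\xi)-A(\pi+z')\|=o(\sqrt p). \tag{19}$$
In particular, $\|h_\vartheta(z)\|\le\|\hat h\|+o(\sqrt p)\le\sqrt n+o(\sqrt p)$. Item 3 of Lemma 8 now gives (13).

**Step 4: counting.** The vectors $z$ and $z'$ may differ, so we split each test function into two parts. Fix $\kappa>0$ and let $\chi(x)=\min\{(|x|-c)_+,\kappa\}$. Since $\eta$ and $A$ are nondecreasing and sum to the identity,
$$\chi(x)=\chi_1(\eta(x))+\chi_2(A(x)),$$
where
$$\chi_1(x)=\min\{(|x|-\eta(c))_+,\ \eta(c+\kappa)-\eta(c)\}$$
and $\chi_2$ is defined in the same way from $A$.

The functions $\chi_1$ and $\chi_2$ are 1-Lipschitz. The compositions $\chi_1\circ\eta$ and $\chi_2\circ A$ are nondecreasing in $|x|$ and bounded by $\kappa$. Apply (19), and then item 2 of Lemma 8 integrated over levels, to each part separately. This gives
$$\sum_{j\in N}\chi(\xi_j)=\sum_{j\in N}\mathbb E\chi(\pi_j+Z)+o(p).$$
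Now $\mathbf 1\{|x|>c+\kappa\}\le\chi(x)/\kappa\le\mathbf 1\{|x|>c\}$, and $|\pi_j+Z|$ has density at most $1$. For $c<\kappa$, use the trivial upper bound $|N|$ on the count. It follows that the left side of (14) is at most $\kappa p+o(p)$. Since $\kappa$ is arbitrary, (14) holds. ∎

### 4.3 Proof of Theorem 1(a)

Suppose that for infinitely many $p$, some realization in the event of Proposition 9 has an admissible $b$ with $\mathrm{FDP}(b)<q(\mathrm{TPP}(b))-\zeta$. Such a $b$ is nonzero. Let $\tau_p,\alpha_p,\eta_p$ be as in the proposition.

Pass to a subsequence along which $\mathrm{TPP}(b)\to u$ and $\alpha_p\to\alpha\in[0,\infty]$. Since $q$ is continuous and $q(0)=0$, we have $u>0$. Let $\rho_p$ be the empirical law of $|\beta_j|/\tau_p$ over $j\in N_1$. By (14),
$$P_{\alpha_p}(\rho_p)\to u,\qquad\mathrm{FDP}(b)\to Q(\alpha,u).$$

Let $0<\alpha'<\alpha$ and $0<u'<u$. For large $p$ we have $\eta_p\in\mathcal I_{\alpha'}$ and $P_{\alpha'}(\rho_p)\ge u'$. By (13) and Lemma 6(a), $\alpha'\le\alpha_*(u')$. By continuity, $\alpha\le\alpha_*(u)$. Therefore $Q(\alpha,u)\ge q(u)$, a contradiction. ∎

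## 5. Attaining the curve

The next proposition realizes a prescribed denoiser by SLOPE. The choice of penalty follows the calibration in [3, 5]. We give a direct proof that covers both the true support and the noiseless case.

**Proposition 10.** Let $\Pi$ be bounded with $\mathbb P(\Pi\ne0)=\epsilon$, and let $Y=\Pi+Z$ with $Z$ independent of $\Pi$. Let $\alpha>0$, and let $\eta\in\mathcal I_\alpha$ be positive on $(\alpha,\infty)$. Suppose that
$$\sigma^2+\delta^{-1}\mathbb E(\eta(Y)-\Pi)^2=1,\qquad\theta:=1-\delta^{-1}\mathbb E\eta'(Y)>0 .$$
Let $\Lambda$ be the law of $\theta\max\{\alpha,|A(Y)|\}$. Then, in the i.i.d. model, every choice of SLOPE solution satisfies
$$\mathrm{TPP}\to u:=\mathbb E[P_\alpha(\Pi)\mid\Pi\ne0],\qquad\mathrm{FDP}\to Q(\alpha,u)$$
in probability.

*Proof.* Condition on $\beta,w,\lambda$. By the strong law, we may assume that $\|w\|^2/n\to\sigma^2$ and that the empirical laws of $\beta$ and $\lambda$ converge in the Wasserstein distance $W_2$. Choose sets $\mathcal T'$ with $\mathbb P(g\in\mathcal T')\to1$ such that the empirical law of $(\beta_j,z_j)$ converges in $W_2$ to the law of $(\Pi,Z)$, uniformly over $z\in\mathcal T'$.

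For $z\in\mathcal T'$, put
$$\xi^0=\beta+z,\qquad b^0=\eta(\xi^0),\qquad s^0=A(\xi^0),\qquad h^0=b^0-\beta=z-s^0.$$
Let $J_0=\theta\,\mathbb E[A(Y)\eta(Y)]$. The hypotheses and Stein's identity give, each up to an error $o(p)$,
$$\|h^0\|^2+\|w\|^2=n,\qquad z\cdot h^0=(1-\theta)n,\qquad\theta\,s^0\cdot b^0=pJ_0. \tag{20}$$

Consider the weights
$$\lambda_j^0=\theta\max(\alpha,|s_j^0|)=\theta|s^0_j|+\theta(\alpha-|\xi_j^0|)_+.$$
After sorting, they are within Euclidean distance $o(\sqrt p)$ of $\lambda$. Both $\lambda^0_j$ and $|b^0_j|$ are nondecreasing functions of $|\xi^0_j|$. Let $\mathcal H=\{h:\|h\|\le2\sqrt n\}$. By the rearrangement inequality, $J_\lambda(b^0)=pJ_0+o(p)$, and for $h\in\mathcal H$,
$$J_\lambda(\beta+h)\ge\theta\,s^0\cdot(\beta+h)+\theta\sum_j(\alpha-|\xi^0_j|)_+|\beta_j+h_j|-o(p). \tag{21}$$

Let $\mathcal C(h)=\frac12\|w-Xh\|^2+J_\lambda(\beta+h)$ and $c_p=\theta^2n/2+pJ_0$. In the auxiliary expressions below we take $z=g$.

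*Upper bound on the minimum.* By the minimax theorem,
$$\min_{\mathcal H}\mathcal C=\sup_v\min_{h\in\mathcal H}\Big[\sqrt n\,v\cdot w+L(v,h)-\tfrac n2\|v\|^2+J_\lambda(\beta+h)\Big].$$
Take $h=h^0$ in the auxiliary expression. By (10) and (20), its value is at most
$$\|v\|(\theta n+o(p))-\tfrac n2\|v\|^2+pJ_0+o(p)\le c_p+o(p).$$
Lemma 7 gives $\min_{\mathcal H}\mathcal C\le c_p+o(p)$ with high probability.

*Lower bound.* Write
$$\mathcal C(h)=\mathcal C_1(h)+\tfrac12\big(\|w-Xh\|-\theta\sqrt n\big)^2,$$
where
$$\mathcal C_1(h)=\theta\max_{\|v\|=1}\big[\sqrt n\,v\cdot w+L(v,h)\big]-\tfrac12\theta^2n+J_\lambda(\beta+h).$$
Let $\bar h=(h,\|w\|)$ and $\bar h^0=(h^0,\|w\|)$ in $\mathbb R^{p+1}$. By (20),
$$\|w\|^2+s^0\cdot\beta=s^0\cdot b^0+\theta n+o(p).$$
Together with (10) and (21), this shows that the auxiliary expression for $\mathcal C_1(h)$ is at least $c_p+\theta\Delta-o(p)$, where
$$\Delta=\big(\|\bar h^0\|\|\bar h\|-\bar h^0\cdot\bar h\big)+\sum_j(\alpha-|\xi_j^0|)_+|\beta_j+h_j| .$$
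Both terms are nonnegative, and $\Delta\le Cp$ on $\mathcal H$.

We claim that $\|h-h^0\|^2\le C\Delta$. Let $\kappa=\|\bar h\|/\|\bar h^0\|$, which is bounded. Expanding $\|\bar h-\kappa\bar h^0\|^2$ gives $\|h-\kappa h^0\|^2\le2\kappa\Delta$. When $|\xi^0_j|<\alpha$ we have $h_j^0=-\beta_j$. Hence
$$|1-\kappa|\sum_j(\alpha-|\xi_j^0|)_+|\beta_j|\le\Delta+\alpha\sqrt p\,\|h-\kappa h^0\|\le C\sqrt{p\Delta}.$$
The sum on the left, divided by $p$, tends to $\mathbb E[(\alpha-|Y|)_+|\Pi|]>0$. So $|1-\kappa|\le C\sqrt{\Delta/p}$, and the claim follows.

By Lemma 7, there is a constant $c>0$ such that, with high probability, for all $h\in\mathcal H$,
$$\mathcal C(h)\ge c_p+c\inf_{z\in\mathcal T'}\|h-h^0(z)\|^2+\tfrac12\big(\|w-Xh\|-\theta\sqrt n\big)^2-o(p).$$
Comparing with the upper bound, every minimizer over $\mathcal H$ is within $o(\sqrt p)$ of some $h^0(z)$, and so lies in the interior of $\mathcal H$. By convexity, these are exactly the global minimizers. Thus every SLOPE solution $b$ satisfies, for some $z\in\mathcal T'$,
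$$\|b-\eta(\beta+z)\|=o(\sqrt p),\qquad\|y-Xb\|=\theta\sqrt n+o(\sqrt p). \tag{22}$$

*The support.* Let $N\in\{N_0,N_1\}$. By (22), for each fixed $\kappa>0$, all but $o(p)$ of the indices with $|\beta_j+z_j|>\alpha+\kappa$ are selected. This uses $\eta(\alpha+\kappa)>0$. Hence
$$|N\cap\operatorname{supp}b|\ge\sum_{j\in N}P_\alpha(\beta_j)-o(p).$$

For the reverse inequality, use the notation (12). By (20) and (22), $\tau\to1$. If $b_j\ne0$, every subgradient of $J_\lambda$ at $b$ has $j$th coordinate of magnitude at least $\lambda_p\ge\theta\alpha$. Since $X^\top\hat r$ is such a subgradient, (22) gives
$$|\xi_j|\ge|\hat s_j|\ge\alpha-o(1)\qquad\text{for all } j\in\operatorname{supp}b.$$
By (14), $|N\cap\operatorname{supp}b|\le\sum_{j\in N}P_\alpha(\beta_j)+o(p)$. The two bounds give the stated limits. ∎

By (22), the proportions with a vanishing cutoff, as used in [3], have the same limits.

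**Proof of Theorem 1(b).** Choose $\alpha$ with $Q(\alpha,u)=q'$. Then $x_\alpha<u$ and $0<\alpha<\alpha_*(u)$. By Lemma 6(b) and monotonicity, $R(\alpha,u)<\delta$. So there are $\gamma\in(0,\epsilon]$ and $t>0$ with
$$(1-\gamma/\epsilon)x_\alpha+(\gamma/\epsilon)P_\alpha(t)=u,\qquad B_\alpha(\gamma,t)<\delta.$$

By (6), the optimal denoiser $\eta^*$ has both risk and mean derivative less than $\delta$. Clipping it at $t$ increases neither quantity. Now take a convex combination with $\mathrm{clip}_1\circ\mathrm{soft}_\alpha$, giving the latter a small weight. The result is a bounded $\eta\in\mathcal I_\alpha$, positive on $(\alpha,\infty)$, for which both quantities are still less than $\delta$.

For small $\kappa>0$ and any $T\ge1$, let
$$\rho=(1-\kappa)\big((1-\gamma/\epsilon)[\kappa]+(\gamma/\epsilon)[t']\big)+\kappa[T],$$
where $t'=t'(\kappa,T)>0$ is chosen so that $P_\alpha(\rho)=u$. Since $P_\alpha$ is continuous and strictly increasing on $[0,\infty)$, such a $t'$ exists and is continuous in $T$. It tends to $t$ as $\kappa\to0$, uniformly in $T$.

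Let $\Pi\sim\mu_\rho$, so that $\mathbb P(\Pi\ne0)=\epsilon$. Fix $\kappa$ small enough that $\mathbb E\eta'(\Pi+Z)<\delta$ for all $T$, and that the risk $\mathcal R(T)=\int r_\eta\,d\mu_\rho$ satisfies $\mathcal R(1)<\delta$.

- If $\sigma>0$, take $T=1$ and $\tau^2=\sigma^2/(1-\mathcal R(1)/\delta)$. Apply Proposition 10 with noise $w/\tau$, and then multiply $\Pi$ and $\Lambda$ by $\tau$. This rescaling leaves the support unchanged.
- If $\sigma=0$, note that $\mathcal R$ is continuous, and that $\mathcal R(T)\to\infty$ because $\eta$ is bounded. Choose $T$ with $\mathcal R(T)=\delta$ and apply Proposition 10.

In both cases $(\mathrm{TPP},\mathrm{FDP})\to(u,q')$ in probability. ∎
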